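\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Rev}{Rev}
\DeclareMathOperator{\Pro}{Prophet}

\begin{document}

\title{Posted Prices in Ad Auctions with User Response:\\ An Exact Geometric Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}
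\maketitle

\begin{abstract}
We determine how much long-term revenue is lost by selling ads at posted prices when the ads shown change the user's future behavior. In the Markov Decision Process (MDP) model of Cai, Feng, Liaw, Mehta and Velegkas, guarantees for simple mechanisms were known only for a single slot. We allow any family of feasible slates of ads and any dependence of the user's response on the slate. The slates and the features to which the user responds define a polytope. We prove that the approximation factor of sequential posted prices is \emph{exactly} the largest number of ads that change along an edge of this polytope. The factor is $2k$ for $k$ slots and arbitrary response, and at most $2$ for additive response under any matroid constraint. The upper bound holds when advertisers arrive in random order. The lower bound holds for i.i.d.\ regular values and adaptively chosen orders. The same method gives a prophet inequality for values of either sign and an arbitrary known cost function. Its constant is best possible for every set system, downward closed or not.
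\end{abstract}

\section{Introduction}

A central message of Bayesian mechanism design is that the optimal auction of \citet{Myerson81} can often be replaced by something much simpler. If the feasible sets of winners form a matroid, a sequence of take-it-or-leave-it offers earns a constant fraction of the optimal revenue~\citep{CHMS10,Yan11}. Results of this kind rely on an assumption that is easy to overlook: the seller does not care who wins. A simple mechanism may serve different bidders than the optimal one, or nobody, and it loses only their payments.

An advertising platform does care. \citet{HOT15} showed experimentally that the ads a user sees today change how often that user clicks in the future. \citet{CFLMV} modeled this effect as an MDP and characterized the mechanism that maximizes discounted revenue. It is a Myerson auction in which each set of ads receives a bonus that depends on its effect on the user. They then asked whether a simple mechanism can come close. The difficulty is that a small error in the allocation can drive the user away and forfeit all later revenue. For one slot and two categories of ads they gave an $8$-approximation by two-stage second-price auctions. Their factor grows linearly with the number of categories, and they asked whether this growth can be avoided.

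Their model, like a real results page, has several slots, and the user reacts to the page as a whole. For this setting no guarantee for simple mechanisms was known. More basically, it was not known which property of the user's response decides whether simple mechanisms work. This paper identifies that property for posted prices and finds the exact factor in every case.

\textbf{Our Model.~}
In each round the platform shows a \emph{slate} $W$, a set of ads from a family $\W$ that need not be downward closed (details in Section~\ref{sec:model}). The user's state is a click-through rate. Its transition law is an affine function of the indicator vector $\one_W$ and of a feature vector $\psi(W)$. The features may record the number of ads, the number of ads in each category, or the entire slate. The last choice places no restriction on the response.

\subsection{Our Results}

Let $Q$ be the convex hull of the points $(\one_W,\psi(W))$ for $W\in\W$. Define the length of the edge of $Q$ between slates $A$ and $B$ to be $|A\sd B|$, and let $\ell$ be the length of the longest edge.

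Our main result (Section~\ref{sec:main}) is that, for \emph{every} $\W$ and $\psi$, the worst-case ratio between the optimal long-term revenue and that of the best posted-price policy is exactly $\ell$. Any stationary policy can be replaced by posted prices, offered in random order, so that the user follows the same Markov chain and each advertiser pays at least a $1/\ell$ fraction of its original expected payment. Conversely, there are two-state MDPs with i.i.d.\ regular values in which no posted-price policy does better, even if it chooses the order adaptively.

With $k$ slots and arbitrary response the factor is $2k$. In particular, one slot costs a factor of $2$ however many categories there are. If the effects of the ads add up, the factor is at most $2$ for any number of slots, under any matroid constraint, and for slots of different quality. If the user may also react arbitrarily to the number of ads, the factor is $k$ for $k\ge2$. For a given MDP we prove a sharper bound in terms of its continuation values, which is at most $2$ when these satisfy gross substitutes.

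These results rest on a rounding theorem (Section~\ref{sec:rounding}). Given any target point of $Q$, we ask the advertisers one at a time, in random order, and always end at a feasible slate whose mean is exactly the target. Each answer constrains the later offers. We show that the offers can be adjusted so that the total effect of all answers on any one advertiser is at most $\ell$, in a suitable normalization. The reason is that a random walk along edge directions produces a covariance matrix in which every row has absolute sum at most $\ell$ times its diagonal entry.

Finally, the rounding theorem has consequences outside advertising (Section~\ref{sec:prophet}). It yields a prophet inequality for any set system, any known set function $g$ added to the objective, and independent values of either sign. In random order, a gambler does as well as a prophet whose values have been contracted toward their means by a factor $\ell(g)$, an edge length determined by $g$. No smaller factor works, for any $g$. For nonnegative values this gives, for example, a $1/2$-competitive algorithm for every delta-matroid. The rounding theorem also extends an entropy bound for matroids~\citep{AOV21} to all $0/1$ polytopes.

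To summarize, one geometric parameter governs the power of posted prices in all of these settings, whenever the seller cares about who wins.

\subsection{Related Work}

The closest work is that of \citet{CFLMV}. We take from them the model and the strategy of matching the transitions of a given policy while approximating its revenue state by state. Our mechanisms are posted prices rather than their two-stage second-price auctions. We refer to their paper for other models of user response and for dynamic mechanism design.

Posted prices and prophet inequalities are well studied for downward-closed constraints and nonnegative values. For matroids the ratio is $1/2$ in adversarial order~\citep{KW12}, and $1-1/e$ is achievable in chosen or random order~\citep{Yan11,EHKS18}. For one item and a chosen order, \citet{PT26} recently obtained $0.745$. Our comparison with the ex-ante relaxation follows~\citep{CHMS10,Yan11,Alaei14}. These algorithms may discard bidders freely, so they do not control the user's transitions, and we do not improve their ratios in their own settings. \citet{Rubinstein16} treats all downward-closed constraints and gives strong lower bounds once downward closure is dropped. \citet{DFKL20} list general seller-side costs as an open direction, and \citet{LM24} study cost minimization, where no constant ratio is possible in general. We know of no earlier prophet inequality in terms of edge lengths.

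Contention resolution schemes round a fractional point online by dropping elements~\citep{FSZ16,LS18,AW18}. Our scheme differs in that it preserves every marginal exactly, and so must sometimes include an element that the bidder's own coin would exclude. The walk in Lemma~\ref{lem:walk} is randomized pipage rounding~\citep{AS04,CVZ10}, run on a general polytope. For matroid bases the lemma follows from the negative correlation proved by \citet{CVZ10}. Its conclusion is a row-sum form of spectral independence~\citep{ALO20}, and updating a point by conditional means resembles the coordinate-by-coordinate localization of \citet{CE22}.

Edge directions have been used to classify valuations in the theory of competitive equilibrium by \citet{BK19} and \citet{NV24}. Our parameter $\ell(g)$ is the largest $\ell_1$ norm of a vector in the demand type of $g$. Entropy bounds like Corollary~\ref{cor:entropy} were derived from log-concavity of the generating polynomial by \citet{AOV21}, and from fractional log-concavity by \citet{AASV21}. We assume neither property.

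\section{Model and Preliminaries}\label{sec:model}

There are $n$ advertisers and a family $\W\subseteq2^{[n]}$ of feasible slates, with $|\W|\ge2$. The case of \emph{$k$ slots} is $\W=\{W:|W|\le k\}$. In each round, advertiser $i$ draws a value per click $v_i$ from a known continuous distribution function $F_i$ supported in $[0,1]$, and bids within its support. The draws are independent across advertisers and rounds. We do not assume regularity. As in~\citep{CFLMV}, advertisers are myopic, and the platform faces the following MDP with discount factor $\gamma<1$.
\begin{itemize}
\item A state $s\in\St\subseteq[0,1]$ is the user's click-through rate. We take $\St$ countable to avoid questions of measurability.
\item An action is a \emph{truthful} mechanism, meaning a Bayesian incentive compatible and interim individually rational one, that selects a slate in $\W$.
\item If slate $W$ is shown in state $s$, the next state has law $P_W(\cdot\mid s)$.
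\item The reward of mechanism $a$ in state $s$ is $s\cdot\Rev(a)$, where $\Rev(a)$ is the expected sum of its per-click payments.
\end{itemize}
We write $V^\pi(s)$ for the expected discounted revenue of policy $\pi$ from state $s$, and $V^*(s)=\sup_\pi V^\pi(s)$. The \emph{continuation value} of a slate is
\[
g_s(W)=\gamma\sum_{s'}P_W(s'\mid s)\,V^*(s').
\]
The function $V^*$ is bounded and satisfies the Bellman equation~\citep[Chapter~6]{Puterman}
\begin{equation}\label{eq:bellman}
V^*(s)=\sup_a\big\{s\cdot\Rev(a)+\E_{W\sim a}[g_s(W)]\big\}.
\end{equation}

\subsection{Standard Auction Preliminaries}

A \emph{posted-price mechanism} approaches each advertiser once and names a price in $[0,\infty]$. The ad is shown if and only if the advertiser accepts. The order and the prices may be random and may depend on earlier answers, and the accepted set must lie in $\W$ with probability one. Accepting exactly when $v_i$ is at least the price is a dominant strategy. The mechanism is \emph{random-order} if the order is uniformly random. A \emph{posted-price policy} uses a posted-price mechanism in every round.

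For $q\in[0,1]$, let $R_i(q)$ be the largest expected payment from a random price that advertiser $i$ accepts with probability exactly $q$. This is the ironed revenue curve. It is the upper boundary of the convex hull of the compact set $\{(1-F_i(p),\,p(1-F_i(p))):p\in[0,1]\}$. Hence the maximum is attained, and $R_i$ is concave, continuous and nonnegative, with $R_i(0)=0$.

By Myerson's payment identity, the interim allocation rule of a truthful mechanism is that of a random price, and its payments are at most those of that price. This gives the standard ex-ante bound~\citep{Myerson81,Alaei14}:
\begin{equation}\label{eq:exante}
\text{if a truthful mechanism shows ad $i$ with probability $q$, then $i$ pays at most $R_i(q)$ in expectation.}
\end{equation}

\subsection{The Response Polytope}

Fix a feature map $\psi:\W\to\RR^d$, where $d\ge0$, and put $z_W=(\one_W,\psi(W))$. An MDP is \emph{$\psi$-linear} if $P_W(s'\mid s)$ is an affine function of $z_W$ for all $s,s'$. When $d=0$ we call the response \emph{additive}. An example is a user who notices one slot at random and reacts to its contents. At the other extreme, if $\psi(W)$ is the unit vector of $\RR^{\W}$ indexed by $W$, then every MDP is $\psi$-linear.

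\begin{definition}[Edge length]
The \emph{response polytope} is $Q=Q(\W,\psi)=\conv\{z_W:W\in\W\}$. Distinct slates $A,B$ are \emph{adjacent} if some affine function of $z_W$ is maximized over $\W$ exactly at $A$ and $B$. The \emph{length} of the edge $[z_A,z_B]$ is $|A\sd B|$, and $\ell(\W,\psi)$ is the length of the longest edge of $Q$.
\end{definition}

We write points of $Q$ as $z=(x,y)$ with $x\in[0,1]^n$. If $x$ is a $0/1$ vector $\one_W$, then $W\in\W$ and $z=z_W$. In particular each $z_W$ is a vertex. Let $\ell(z)$ be the length of the longest edge of the smallest face containing $z$, with $\ell(z)=1$ if $z$ is a vertex. We abbreviate $\ell(\W,\psi)$ to $\ell(\W)$ when $d=0$.

\begin{definition}[Edge length of a set function]
For $g:\W\to\RR$, let $\ell(g)$ be the largest value of $|A\sd B|$ such that, for some $\theta\in\RR^n$, the maximizers of $g(W)+\theta\cdot\one_W$ over $\W$ are exactly $A$ and $B$.
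\end{definition}

If $g$ is an affine function of $z_W$, then $\ell(g)\le\ell(\W,\psi)$ directly from the definitions. If $g=0$, then $\ell(g)=\ell(\W)$.

\section{Rounding with Exact Marginals}\label{sec:rounding}

In this section we construct the mechanism used in a single round. It maintains a point $z=(x,y)\in Q$, the expected outcome given the answers so far. The next advertiser $i$ receives an offer that it accepts with probability $x_i$. We then move to a point whose $i$th coordinate equals the answer. The following definition asks these moves to disturb the other coordinates little.

\begin{definition}[Splitting]\label{def:split}
Let $z=(x,y)\in Q$ and $I=\{i:0<x_i<1\}$. A \emph{$\lambda$-splitting} of $z$ is a collection of points $z^{i,b}=(x^{i,b},y^{i,b})\in Q$, for $i\in I$ and $b\in\{0,1\}$, such that
\[
x^{i,b}_i=b,\qquad z=x_i\,z^{i,1}+(1-x_i)\,z^{i,0},
\]
and, for every $j\in I$,
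\begin{equation}\label{eq:split}
\sum_{i\in I}x_i(1-x_i)\,\big|x^{i,1}_j-x^{i,0}_j\big|\le\lambda\,x_j(1-x_j).
\end{equation}
\end{definition}

\begin{algorithm}[ht]
\floatname{algorithm}{Mechanism}
\caption{Random-order posted prices with a given target}\label{mech}
\begin{algorithmic}[1]
\STATE \textbf{Input}: A target point $z=(x,y)\in Q$.
\STATE $U\gets[n]$.
\WHILE{$U\ne\emptyset$}
\STATE Find an $\ell(z)$-splitting of the current point $z=(x,y)$.
\STATE Remove a uniformly random advertiser $i$ from $U$, and set $a_i\gets x_i$.
\STATE Offer $i$ a random price with acceptance probability $a_i$ and expected payment $R_i(a_i)$.\label{line:offer}
\STATE Let $b\in\{0,1\}$ be the answer. If $0<a_i<1$, set $z\gets z^{i,b}$.
\ENDWHILE
\STATE Show the set $W$ of advertisers who accepted.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:round}
Mechanism~\ref{mech} is well defined. When run with target $z=(x,y)$, it has the following properties.
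\begin{enumerate}
\item With probability one $W\in\W$, and $\E[z_W]=z$. In particular $\E[a_j]=\Pr[j\in W]=x_j$.
\item For every $j\in[n]$ and every concave $R:[0,1]\to[0,\infty)$, we have $\E[R(a_j)]\ge R(x_j)/\ell(z)$.
\end{enumerate}
Both properties hold if Line~\ref{line:offer} is replaced by any experiment that, given the past and the choice of $i$, returns $1$ with probability $a_i$.
\end{theorem}

The proofs for this section are in Appendix~\ref{app:rounding}. The key building block is the next lemma, in which $W_i$ denotes the indicator of $i\in W$.

\begin{lemma}\label{lem:walk}
For every $z\in Q$ there is a random slate $W\in\W$ with $\E[z_W]=z$ and
\[
\sum_{i=1}^n|\Cov(W_i,W_j)|\le\ell(z)\Var(W_j)\qquad\text{for all }j\in[n].
\]
Consequently, $z$ has an $\ell(z)$-splitting.
\end{lemma}

Here is the idea behind Theorem~\ref{thm:round}. The quantity $R(x_j)$ is what advertiser $j$ would contribute if it were asked now. Asking another advertiser $i$ first spreads $x_j$ out, and by concavity some of this contribution is lost. The fraction lost is at most the $i$th term of~\eqref{eq:split} divided by $x_j(1-x_j)$. These fractions, including the term $i=j$, sum to at most $\ell(z)$. Since all remaining advertisers are equally likely to be next, the contribution is collected at no less than $1/\ell(z)$ times the rate at which it is used up.

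\begin{remark}
A splitting with the least $\lambda$ is the solution of a linear program with at most $2n$ copies of $Q$ as constraints, so the mechanism need not know $\ell(z)$. The program has a number of variables and constraints polynomial in $n$, $d$ and $|\W|$. For $k$ slots, $|\W|\le(n+1)^k$.
\end{remark}

\section{Tight Approximation by Posted Prices}\label{sec:main}

We now return to the MDP. The following is our main result. The proofs for this section are in Appendix~\ref{app:main}.

\begin{theorem}\label{thm:main}
Fix any $\W$ and $\psi$, and let $\ell=\ell(\W,\psi)$.
\begin{enumerate}
\item Every $\psi$-linear MDP has a stationary random-order posted-price policy $\pi$ with $V^\pi(s)\ge V^*(s)/\ell$ for all $s\in\St$.
\item For every $\eps\in(0,1)$ there is a $\psi$-linear MDP with states $\{0,1\}$ and i.i.d.\ regular values in which $V^*(1)>0$ and every posted-price policy $\pi$ has $V^\pi(1)\le V^*(1)/(\ell-\eps)$.
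\end{enumerate}
Thus the approximation factor of posted prices over $\psi$-linear MDPs is exactly $\ell$.
\end{theorem}

For the lower bound, take a longest edge, between slates $A$ and $B$, and let the user leave with positive probability after any other slate. A patient platform must then choose between $A$ and $B$. An auction can make each of the $\ell$ advertisers in $A\sd B$ pivotal and charge them all. Under posted prices, the first of them to answer settles the choice, and the others have nothing left to pay for.

\begin{corollary}\label{cor:examples}
For $k$ slots and $n\ge2k$, the approximation factor of posted prices is exactly
\begin{enumerate}
\item $2k$ for arbitrary response;
\item $2$ for additive response;
\item $\max\{k,2\}$ if the response is affine in $\one_W$ up to an arbitrary function of $|W|$.
\end{enumerate}
For additive response and general $\W$, the factor is at most $2$ if $\W$ is a delta-matroid, and at least $3$ otherwise. Delta-matroids include the independent sets and the bases of any matroid.
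\end{corollary}

The guarantee is not restricted to the optimal policy. A platform may have chosen its policy for other reasons, such as user satisfaction or delivery targets. The next theorem shows that it can switch to posted prices without affecting either.

\begin{theorem}\label{thm:convert}
Let $\pi$ be any stationary policy in a $\psi$-linear MDP. There is a stationary random-order posted-price policy $\pi'$ such that, in every state,
\begin{enumerate}
\item $\pi'$ has the same transition probabilities as $\pi$ and shows each ad with the same probability;
\item each advertiser's expected payment under $\pi'$ is at least $1/\ell(\W,\psi)$ times its expected payment under $\pi$.
\end{enumerate}
\end{theorem}

\subsection{A bound for each MDP}

To approximate revenue alone we need not match the whole transition law. It is enough to match the expected continuation value, and then only the edges on the upper boundary of a smaller polytope matter.

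\begin{lemma}\label{lem:upper}
Let $g:\W\to\RR$, and let $z=(x,y)\in Q(\W,g)$ have the largest $y$ among the points of $Q(\W,g)$ with first part $x$. Then $\ell(z)\le\ell(g)$.
\end{lemma}

\begin{theorem}\label{thm:instance}
In any MDP, let $\ell^*=\max_s\ell(g_s)$. There is a stationary random-order posted-price policy $\pi$ with $V^\pi(s)\ge V^*(s)/\ell^*$ for all $s$. If every $g_s$ satisfies gross substitutes, then $\ell^*\le2$.
\end{theorem}

We use gross substitutes in its exchange form, $M^\natural$-concavity~\citep{FY03,Murota03}. For all $A,B\in\W$ and $i\in A\setminus B$, there must be slates $A',B'\in\W$ with $g(A')+g(B')\ge g(A)+g(B)$, where $(A',B')$ is either $(A-i,B+i)$ or $(A-i+j,B+i-j)$ for some $j\in B\setminus A$.

For an example with $k$ slots, fix a laminar family of ad categories $C$. Suppose the user leaves for good with a probability that is a sum of convex functions of the counts $|W\cap C|$, and otherwise moves independently of $W$. Then each $g_s$ is laminar concave, and hence $M^\natural$-concave~\citep[Chapter~6]{Murota03}. Posted prices therefore lose at most a factor of $2$ under this form of ad fatigue, for every $k$.

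\subsection{Slots of different quality}

Suppose the slots have click multipliers $1\ge\alpha_1\ge\dots\ge\alpha_k>0$. The \emph{exposure} of an ad is the multiplier of its slot, or $0$ if it is not shown, and its value is $v_i$ per unit of exposure. We split the page into $k$ layers, as \citet{BGLPS21} do for one-shot position auctions.

\begin{corollary}\label{cor:position}
Suppose the transitions are affine in the vector of exposures. Every stationary policy can be replaced by one with the same transition probabilities and at least half the expected payment from each advertiser in each state. The new policy approaches the advertisers in random order, offers each of them $k$ separately priced increments of expected exposure, and then draws the page by lottery.
\end{corollary}

\section{A Prophet Inequality for Arbitrary Set Systems}\label{sec:prophet}

Fix $\W$ and a known function $g:\W\to\RR$, for instance the negative of a production cost. Let $X_1,\dots,X_n$ be independent real random variables with known distributions and finite means $m_i$. An online algorithm sees them one at a time and accepts or rejects each irrevocably. It must end with a set $W\in\W$, and it earns $g(W)+\sum_{i\in W}X_i$.

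A multiplicative comparison with the prophet is not meaningful here, because adding a constant to $g$ changes every ratio. We use a benchmark that is unaffected by this problem. For $c>0$ let
\[
\Pro_c=\E\Big[\max_{W\in\W}\Big(g(W)+\sum_{i\in W}\big(m_i+c\,(X_i-m_i)\big)\Big)\Big].
\]
The usual prophet is $\Pro_1$. The proofs for this section are in Appendix~\ref{app:prophet}.

\begin{theorem}\label{thm:prophet}
For every $\W$ and $g$, there is an online algorithm that earns at least $\Pro_{1/\ell(g)}$ in expectation when the variables arrive in uniformly random order. For every $c>1/\ell(g)$, there are finitely supported distributions for which every online algorithm earns less than $\Pro_c$, even if it chooses the order adaptively.
\end{theorem}

If $g$ and the $X_i$ are nonnegative, then $\Pro_c\ge c\cdot\Pro_1$ for $c\le1$. The algorithm is then $1/\ell(g)$-competitive in the usual sense. This gives the ratio $1/2$ for delta-matroids, and for any nonnegative gross substitutes function $g$. The tightness statement concerns $\Pro_c$. It does not say that $1/\ell(g)$ is the best ratio for nonnegative values.

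Theorem~\ref{thm:round} applies to every nonnegative concave function. Applying it to the binary entropy $h$ gives a counting bound. For matroid bases this is the factor-$2$ bound of \citet{AOV21}.

\begin{corollary}\label{cor:entropy}
For any $\W\subseteq2^{[n]}$ with $|\W|\ge2$, let $H=\max\{\sum_ih(x_i):x\in\conv\{\one_W:W\in\W\}\}$. Then $H/\ell(\W)\le\log|\W|\le H$.
\end{corollary}

\section{Discussions and Future Work}

\paragraph{The order of the offers.~}
Our bounds show that choosing the order is no better than a random order in the worst case. An adversarial order admits no guarantee. Let $\W=\{\{1\},\{2\}\}$, with $v_1$ uniform on $[0,\eps]$ and $v_2$ uniform on $[0,1]$. If advertiser $2$ comes last, its answer is forced and the revenue is at most $\eps$. If it comes first, the price $1/2$ earns $1/4$. We do not know how small a fixed set of orders can be while still achieving the factor $\ell$.

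\paragraph{Other simple formats.~}
Our lower bound uses the fact that each advertiser's outcome is decided when it is approached. It does not cover clock auctions or VCG auctions with reserves. It would be interesting to know whether their approximation factors also have geometric descriptions.

\paragraph{Unknown states.~}
Our policies observe the user's state. We do not address the question of \citet{CFLMV} of how well a platform can do from clicks and past slates alone.

\newpage
\appendix
\begin{center}
{\huge Appendix}
\end{center}

\section{Omitted Proofs from Section~\ref{sec:rounding}}\label{app:rounding}

\begin{proof}[Proof of Lemma~\ref{lem:walk}]
We use induction on the dimension of the smallest face $\Phi$ containing $z$. If $\Phi$ is a vertex, the corresponding slate has all covariances zero.

Otherwise choose an edge $[z_A,z_B]$ of $\Phi$, and put $u=z_A-z_B$ and $w=\one_A-\one_B$. Since $z$ lies in the relative interior of $\Phi$, there are largest numbers $\sigma,\tau>0$ with $z+\sigma u\in\Phi$ and $z-\tau u\in\Phi$. Both points lie in proper faces of $\Phi$, and every edge of such a face is an edge of $\Phi$. Let
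\[
Z=\begin{cases}z+\sigma u&\text{with probability }\tau/(\sigma+\tau),\\ z-\tau u&\text{with probability }\sigma/(\sigma+\tau).\end{cases}
\]
Then $\E[Z]=z$, the coefficient of $u$ has variance $\sigma\tau$, and $\ell(Z)\le\ell(z)$. Given $Z$, draw $W$ from the distribution that the induction hypothesis provides for $Z$. Then $\E[z_W]=z$, and by the law of total covariance,
\begin{equation}\label{eq:totalcov}
\Cov(W_i,W_j)=\E[\Cov(W_i,W_j\mid Z)]+\sigma\tau\,w_iw_j.
\end{equation}
The entries of $w$ lie in $\{-1,0,1\}$, so $|w_j|=w_j^2$ and $\sum_i|w_i|=|A\sd B|\le\ell(z)$. Summing absolute values in~\eqref{eq:totalcov} gives
\[
\sum_i|\Cov(W_i,W_j)|\le\ell(z)\,\E[\Var(W_j\mid Z)]+\ell(z)\,\sigma\tau\,w_j^2=\ell(z)\Var(W_j),
\]
where the equality is~\eqref{eq:totalcov} with $i=j$. This completes the induction.

To obtain a splitting, put $z^{i,b}=\E[z_W\mid W_i=b]$ for $i\in I$. The first two conditions of Definition~\ref{def:split} are immediate. Since
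\[
x_i(1-x_i)\big(x^{i,1}_j-x^{i,0}_j\big)=\Cov(W_i,W_j)\qquad\text{and}\qquad\Var(W_j)=x_j(1-x_j),
\]
condition~\eqref{eq:split} holds with $\lambda=\ell(z)$.
\end{proof}

\begin{lemma}\label{lem:tent}
Let $R:[0,1]\to[0,\infty)$ be concave, and let $\xi\in[0,1]$ be a random variable with mean $q\in(0,1)$. Then
\[
R(q)-\E[R(\xi)]\le R(q)\,\frac{\E|\xi-q|}{2q(1-q)}.
\]
\end{lemma}

\begin{proof}
Since $R$ is concave and $R(0),R(1)\ge0$, every $t\in[0,1]$ satisfies
\[
R(t)\ge R(q)\left(1-\frac{(q-t)^+}{q}-\frac{(t-q)^+}{1-q}\right).
\]
Substitute $t=\xi$, take expectations, and use $\E[(q-\xi)^+]=\E[(\xi-q)^+]=\frac12\E|\xi-q|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
The required splittings exist by Lemma~\ref{lem:walk}. Let $z(t)=(x(t),y(t))$ be the current point after $t$ offers. Let $U_t$ be the set of advertisers not yet approached, and let $\mathcal H_t$ be the history at that time. Put $\ell=\ell(z(0))$.

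\emph{Feasibility and marginals.} Whenever the point moves, it is a convex combination, with positive weights, of its two possible successors. So every face of $Q$ that contains $z(t)$ also contains $z(t+1)$. This has two consequences. First, $\ell(z(t))\le\ell$ for all $t$. Second, a coordinate of $x(t)$ that equals $0$ or $1$ never changes again.

After advertiser $i$ is approached, coordinate $i$ equals its answer with probability one. Hence $x(n)=\one_W$, which implies $W\in\W$ and $z(n)=z_W$. Given $\mathcal H_t$ and the next advertiser, the mean of $z(t+1)$ is $z(t)$. Therefore $\E[z_W]=z(0)$, which is the first property.

\emph{The concave bound.} Fix $j$ and $R$, and define
\[
Y_t=R(x_j(t))\cdot\one[j\in U_t].
\]
We claim that for $0\le t<n$,
\begin{equation}\label{eq:drift}
\E[Y_t-Y_{t+1}\mid\mathcal H_t]\le\frac{\ell\,Y_t}{|U_t|}.
\end{equation}
If $j\notin U_t$, both sides vanish. If $j\in U_t$ and $x_j(t)\in\{0,1\}$, then $Y_{t+1}$ differs from $Y_t$ only when $j$ is next, so the left side equals $Y_t/|U_t|$.

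It remains to consider $j\in U_t$ with $0<x_j(t)<1$. Write $x=x(t)$, and let $I\subseteq U_t$ be its set of fractional coordinates. For $i\in I$ put
\[
p_i=\frac{x_i(1-x_i)\,|x^{i,1}_j-x^{i,0}_j|}{x_j(1-x_j)}.
\]
Then $p_j=1$, and $\sum_{i\in I}p_i\le\ell$ by~\eqref{eq:split}. Condition on the next advertiser $i$.
\begin{itemize}
\item If $i\notin I$, then $Y_{t+1}=Y_t$.
\item If $i=j$, then $Y_t-Y_{t+1}=Y_t=p_jY_t$.
\item If $i\in I\setminus\{j\}$, then $x_j(t+1)$ equals $x_j^{i,1}$ with probability $x_i$ and $x_j^{i,0}$ otherwise. Its mean is $x_j$, and its mean absolute deviation is $2x_i(1-x_i)|x^{i,1}_j-x^{i,0}_j|$. By Lemma~\ref{lem:tent}, the expectation of $Y_t-Y_{t+1}$ is at most $p_iY_t$.
\end{itemize}
Averaging over $i\in U_t$ proves~\eqref{eq:drift}.

If $j$ is approached at step $t+1$, then $a_j=x_j(t)$. Thus
\[
\E\big[R(a_j)\,\one[j\text{ is approached at step }t+1]\mid\mathcal H_t\big]=\frac{Y_t}{|U_t|}.
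\]
Summing over $t$, and using~\eqref{eq:drift} and $Y_n=0$, we obtain
\[
\E[R(a_j)]=\sum_{t=0}^{n-1}\E\left[\frac{Y_t}{|U_t|}\right]\ge\frac1\ell\,\E[Y_0-Y_n]=\frac{R(x_j(0))}{\ell}.
\]
The proof used only the conditional probability of each answer, which gives the last sentence of the theorem.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:main}}\label{app:main}

\subsection{Upper Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:convert}]
In state $s$, let $z=(x,y)\in Q$ be the expectation of $z_W$ under the mechanism $\pi(s)$. Let $\pi'(s)$ be Mechanism~\ref{mech} with target $z$. By Theorem~\ref{thm:round}, the expectation of $z_W$ is also $z$ under $\pi'(s)$. The transition probabilities and the indicators $W_i$ are affine in $z_W$, so the first claim follows.

Under $\pi'(s)$, advertiser $i$ pays $\E[R_i(a_i)]\ge R_i(x_i)/\ell(\W,\psi)$ in expectation. Under $\pi(s)$ it pays at most $R_i(x_i)$, by~\eqref{eq:exante}.
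\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
By linear programming duality, there is $\theta\in\RR^n$ such that $z$ maximizes $y+\theta\cdot x$ over $Q(\W,g)$. Let $\Phi$ be the face of all maximizers. Every edge $[z_A,z_B]$ of the smallest face containing $z$ is an edge of $\Phi$. It is therefore the set of maximizers over $\Phi$ of some linear function. On $\Phi$ the coordinate $y$ is an affine function of $x$, so we may take this function to be $\theta'\cdot x$.

For small $\eps>0$, the maximizers of $g(W)+(\theta+\eps\theta')\cdot\one_W$ over $\W$ are then exactly $A$ and $B$. Hence $|A\sd B|\le\ell(g)$. This proves the lemma unless $z$ is a vertex. Applying the same argument at any non-integral $x$ shows that $\ell(g)\ge1$, which covers the remaining case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:instance}]
Fix a state $s$, and let $z=(x,y)$ maximize $s\sum_iR_i(x_i)+y$ over the compact set $Q(\W,g_s)$. For any truthful mechanism, the point $\E[(\one_W,g_s(W))]$ lies in this set. So~\eqref{eq:bellman} and~\eqref{eq:exante} give
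\[
V^*(s)\le s\sum_iR_i(x_i)+y.
\]
The coordinate $y$ is maximal given $x$, so $\ell(z)\le\ell^*$ by Lemma~\ref{lem:upper}. Let $\pi(s)$ be Mechanism~\ref{mech} on $Q(\W,g_s)$ with target $z$. By Theorem~\ref{thm:round}, it has revenue at least $\sum_iR_i(x_i)/\ell^*$ and satisfies $\E[g_s(W)]=y$. If $s'$ denotes the next state under $\pi(s)$, it follows that
\[
s\cdot\Rev(\pi(s))+\gamma\,\E\left[\frac{V^*(s')}{\ell^*}\right]\ge\frac{s\sum_iR_i(x_i)+y}{\ell^*}\ge\frac{V^*(s)}{\ell^*}.
\]
Iterating this inequality, and using that $V^*$ is bounded and $\gamma<1$, gives $V^\pi\ge V^*/\ell^*$.

Now suppose that $g$ satisfies gross substitutes and that $A,B$ are the only maximizers of $g(W)+\theta\cdot\one_W$. We may assume there is some $i\in A\setminus B$. The slates $A',B'$ given by the exchange property satisfy $\one_{A'}+\one_{B'}=\one_A+\one_B$, so both are maximizers too. Since $A'\ne A$, we have $A'=B$, and hence $|A\sd B|\le2$.
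\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
In a $\psi$-linear MDP, every $g_s$ is an affine function of $z_W$. Hence $\ell^*\le\ell(\W,\psi)$, and Theorem~\ref{thm:instance} applies.
\end{proof}

\subsection{The Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
For $\ell=1$ the claim holds in any instance with $V^*(1)>0$, so assume $\ell\ge2$. Choose adjacent slates $A,B$ such that $D=A\sd B$ has size $\ell$.

\emph{The MDP.} By adjacency, there is a function $f:\W\to[0,1]$, affine in $z_W$, that vanishes exactly on $A$ and $B$. Choose $\delta>0$ with $f(W)\ge\delta$ for all other $W$. State $0$ is absorbing. From state $1$, the user moves to state $0$ with probability $f(W)$ and otherwise stays. This MDP is $\psi$-linear.

\emph{The values.} For a parameter $\eta>0$, let $v_i=v(u_i)$, where the $u_i$ are independent and uniform on $[0,1]$ and
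\[
v(q)=\frac{\eta(1-q)}{q(1-q)+\eta}.
\]
We have $v(0)=1$, $v(1)=0$ and
\[
v'(q)=-\frac{\eta\,((1-q)^2+\eta)}{(q(1-q)+\eta)^2}<0.
\]
So the values have a density on $[0,1]$. A price that is accepted with probability $q$ earns
\[
R(q)=q\,v(q)=\frac{\eta\,q(1-q)}{q(1-q)+\eta}.
\]
This is an increasing concave function of the concave function $q(1-q)$. Hence $R$ is concave, which means that the distribution is regular. Moreover,
\begin{equation}\label{eq:Rprops}
R(q)=R(1-q),\qquad R(q)\le\min\{\eta,\,q,\,1-q\},\qquad\lim_{\eta\to0}\frac{R(q)}{\eta}=1\ \text{ for }0<q<1.
\end{equation}

\emph{A good auction.} Let $i^*\in D$ minimize $\min\{u_i,1-u_i\}$. Exactly one of $A,B$ contains $i^*$. Show that slate if $u_{i^*}<1/2$, and show the other one otherwise.

Fix $i\in D$ and the values of the other advertisers, and put $\mu_i=\min_{j\in D\setminus\{i\}}\min\{u_j,1-u_j\}$. Apply the same rule to $D\setminus\{i\}$. If it selects the slate without $i$, then $i$ is shown exactly when $u_i<\mu_i$. If it selects the slate with $i$, then $i$ is shown exactly when $u_i<1-\mu_i$. (We ignore ties, which have probability zero.) In both cases $i$ faces a threshold. Charging threshold prices in $D$, and nothing outside $D$, is therefore truthful, and by~\eqref{eq:Rprops} it earns $\E[R(\mu_i)]$ from each $i\in D$.

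The law of $\mu_i$ does not depend on $\eta$, and $0<\mu_i<1$ almost surely. By~\eqref{eq:Rprops} and bounded convergence, we can fix $\eta$ so that this auction earns at least $(\ell-\eps)\eta$. It never loses the user. Thus, for every $\gamma$,
\begin{equation}\label{eq:optlower}
V^*(1)\ge(\ell-\eps)\,\bar V,\qquad\text{where }\bar V=\frac{\eta}{1-\gamma}.
\end{equation}

\emph{Posted prices in one round.} Consider any posted-price mechanism, and let $p=\Pr[W\notin\{A,B\}]$. We claim that its revenue is at most $\eta+np$.

Call the first member of $D$ to be approached the \emph{leader}. The leader pays at most $\eta$ in expectation. Every other advertiser $i$ has a \emph{required answer} $b_i$, determined by the history before its offer, such that the opposite answer forces $W\notin\{A,B\}$. Indeed, $b_i=1$ for $i\in A\cap B$, and $b_i=0$ for $i\notin A\cup B$. For $i\in D$, the leader's answer is consistent with exactly one of $A$ and $B$, and $b_i$ indicates whether that slate contains $i$.

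Condition on the history and on the price offered to such an $i$, and let $q$ be the probability that it accepts. Its expected payment is $R(q)\le\min\{q,1-q\}$, which is at most the probability that its answer differs from $b_i$. Taking expectations, advertiser $i$ contributes at most $p$ on the event that it is not the leader. This proves the claim.

\emph{Posted prices over time.} Choose $\gamma$ so close to $1$ that $\gamma\delta\bar V\ge n$. Every posted-price mechanism $a$ then satisfies
\[
\Rev(a)+\gamma\big(1-\E[f(W)]\big)\bar V\le\eta+np+\gamma\bar V-\gamma\delta p\bar V\le\eta+\gamma\bar V=\bar V.
\]
State $0$ earns nothing. By induction on $T$, every posted-price policy, including one that depends on the history, earns at most $\bar V$ in its first $T$ rounds from state $1$. Letting $T\to\infty$ and comparing with~\eqref{eq:optlower} completes the proof.
\end{proof}

\subsection{Other Omitted Proofs}

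\begin{proof}[Proof of Corollary~\ref{cor:examples}]
By Theorem~\ref{thm:main}, it suffices to compute $\ell(\W,\psi)$.

For arbitrary response, $Q$ is a simplex. All pairs of slates are adjacent, so $\ell=2k$.

For the third case, let $\psi(W)$ be the unit vector indexed by $|W|$. Suppose $A$ and $B$ are the only maximizers of $\theta\cdot\one_W+c_{|W|}$. If $|A|=|B|$, they are the only two sets of largest $\theta$-weight of that size, so they differ by one swap. If $|A|<|B|$, each is the unique set of largest weight of its size, so $A\subset B$ and $|A\sd B|\le k$. The slates $\emptyset$ and $[k]$ are adjacent, as the function $\one[\,|W|\in\{0,k\}\,]-|W\setminus[k]|$ shows. The slates $[k]$ and $[k-1]\cup\{k+1\}$ are adjacent even when $d=0$: take weight $2$ on $[k-1]$, weight $1$ on $k$ and $k+1$, and weight $-1$ elsewhere. Thus $\ell=\max\{k,2\}$.

For the remaining claims we use the Gelfand--Serganova theorem~\citep{BGW03}. It states that $\W$ is a delta-matroid if and only if every edge of $\conv\{\one_W:W\in\W\}$ is parallel to some $e_i$ or $e_i\pm e_j$, that is, if and only if $\ell(\W)\le2$. The sets of size at most $k$ are the independent sets of a matroid, and we found an edge of length $2$ above. This gives the second case.
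\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:position}]
Put $\alpha_{k+1}=0$ and $\delta_r=\alpha_r-\alpha_{r+1}$. Fix a state and the given mechanism. Let $x_i^r(q)$ be the probability that ad $i$ is in one of the top $r$ slots, given that its quantile $1-F_i(v_i)$ equals $q$. Put $x_i^r=\int_0^1x_i^r(q)\,dq$.

The interim exposure $e_i(q)=\sum_r\delta_rx_i^r(q)$ is nonincreasing by truthfulness. Each of its level sets is the acceptance set of a price. By the payment identity and $R_i(0)=0$, advertiser $i$ pays at most
\[
\int_0^{\alpha_1}R_i\big(|\{q:e_i(q)>t\}|\big)\,dt=\int_0^1R_i'(q)\,e_i(q)\,dq\le\sum_r\delta_rR_i(x_i^r).
\]
The last step holds because $R_i'$ is nonincreasing and $0\le x_i^r(q)\le1$.

Since $\sum_ix_i^r\le r$, the vector $x^r$ lies in the polytope of sets of size at most $r$, whose edges have length at most $2$. Run one copy of Mechanism~\ref{mech} for each $r$, with target $x^r$, using the same random order in all copies. An acceptance in copy $r$ buys $\delta_r$ units of exposure at the posted price per unit. An advertiser receives its $k$ offers at once, so answering each one truthfully is a dominant strategy.

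Let $W^r$ be the outcome of copy $r$. By Theorem~\ref{thm:round}, the exposure vector $e=\sum_r\delta_r\one_{W^r}$ has the same mean as under the given mechanism. Also, advertiser $i$ pays at least $\frac12\sum_r\delta_rR_i(x_i^r)$ in expectation.

Finally, every $S\subseteq[n]$ satisfies
\[
\sum_{i\in S}e_i\le\sum_r\delta_r\min\{r,|S|\}=\sum_{r\le\min\{|S|,k\}}\alpha_r.
\]
Together with $e\ge0$, these inequalities define a polymatroid. By the greedy description of the vertices of a polymatroid~\citep[Chapter~44]{Schrijver03}, each vertex is the exposure vector of a page. So some lottery over pages has mean exposure $e$. The transitions are affine in the exposures, and are therefore unchanged.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:prophet}}\label{app:prophet}

\begin{proof}[Proof of Theorem~\ref{thm:prophet}]
Write $\ell=\ell(g)$.

\emph{The algorithm.} Write $X_i=\chi_i(u_i)$, where $\chi_i$ is nonincreasing and the $u_i$ are independent and uniform on $[0,1]$. The algorithm can generate $u_i$ on seeing $X_i$, using extra randomness at atoms. Define
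\[
G_i(q)=\int_0^q(\chi_i(u)-m_i)\,du.
\]
This function is concave and vanishes at $0$ and $1$, so it is nonnegative. Every event $E$ of probability $q$ satisfies $\E[(X_i-m_i)\one_E]\le G_i(q)$, with equality for $E=\{u_i\le q\}$.

Let $W^*$ be a maximizer in the definition of $\Pro_{1/\ell}$, and put $x=\E[\one_{W^*}]$. Let $y$ be the largest number with $(x,y)\in Q(\W,g)$. Then $\E[g(W^*)]\le y$, and so
\[
\Pro_{1/\ell}\le y+\sum_im_ix_i+\frac1\ell\sum_iG_i(x_i).
\]
Run Mechanism~\ref{mech} on $Q(\W,g)$ with target $(x,y)$, and accept $i$ when $u_i\le a_i$. The variable $u_i$ is independent of $a_i$. By Theorem~\ref{thm:round} and Lemma~\ref{lem:upper}, the expected reward is
\[
\E[g(W)]+\sum_i\E\big[m_ia_i+G_i(a_i)\big]\ge y+\sum_im_ix_i+\frac1\ell\sum_iG_i(x_i).
\]

\emph{Tightness.} Choose $A,B,\theta$ as in the definition of $\ell(g)$, so that $D=A\sd B$ has size $\ell$. Let $M$ be the maximum of $g(W)+\theta\cdot\one_W$. Choose $\Delta>0$ so that this function is at most $M-\Delta$ on all slates other than $A$ and $B$.

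Given $c>1/\ell$, choose $\delta\in(0,1/2)$ with $c\ell(1-2\delta)^{\ell-1}>1$. For $i\in D$, let $Y_i$ independently take each of the values $1/\delta$ and $-1/\delta$ with probability $\delta$, and be $0$ otherwise. For $i\notin D$ let $Y_i=0$. Put $\eps=\Delta\delta/n$ and $X_i=\theta_i+\eps Y_i$, so that $m_i=\theta_i$.

Write $Y(S)=\sum_{i\in S}Y_i$. With probability $2\delta\ell(1-2\delta)^{\ell-1}$ exactly one $Y_i$ is nonzero, and then $|Y(A)-Y(B)|=1/\delta$. Since $Y(A)$ and $Y(B)$ have mean zero,
\[
\Pro_c\ge M+c\eps\,\E[\max\{Y(A),Y(B)\}]=M+\frac{c\eps}{2}\,\E|Y(A)-Y(B)|\ge M+c\eps\ell(1-2\delta)^{\ell-1}>M+\eps.
\]

Now take any online algorithm, and let $p=\Pr[W\notin\{A,B\}]$. Its expected reward is at most $M-\Delta p+\eps\,\E[Y(W)]$. The first element of $D$ that it inspects contributes at most $\E[Y_i^+]=1$ to $\E[Y(W)]$.

The decision on that element is consistent with exactly one of $A$ and $B$. For a later element $i\in D$, let $b_i$ indicate whether that slate contains $i$, and let $L_i$ be the event that $i$ is not the first element of $D$ inspected. Both $L_i$ and $b_i$ are determined before $Y_i$ is seen, so $\E[Y_ib_i\one_{L_i}]=0$. Moreover, on $L_i$ the event $W_i\ne b_i$ implies $W\notin\{A,B\}$. Hence
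\[
\E[Y_iW_i\one_{L_i}]=\E[Y_i(W_i-b_i)\one_{L_i}]\le p/\delta.
\]
The expected reward is therefore at most $M-\Delta p+\eps(1+np/\delta)=M+\eps<\Pro_c$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:entropy}]
The upper bound is subadditivity of entropy for a uniformly random member of $\W$.

For the lower bound, let $x$ attain $H$. Run Mechanism~\ref{mech} with $d=0$ and target $x$, choosing each splitting by a fixed deterministic rule and generating each answer by a fresh coin of bias $a_i$. Given the order, the answers and the slate $W$ determine each other, and each $a_i$ is a function of the earlier answers. By the chain rule, the entropy of $W$ conditional on the order is $\sum_i\E[h(a_i)]$. This is at most $\log|\W|$ because $W\in\W$. It is at least $\sum_ih(x_i)/\ell(\W)$ by Theorem~\ref{thm:round}.
\end{proof}

\end{document}
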